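\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}

\begin{document}
\title{Systems of Holes and Stress Concentration under Shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an infinite elastic plate with finitely many traction-free holes be loaded at infinity by principal stresses $p$ and $q$. By the maximum principle, the modulus of the hoop stress reaches $|p+q|$ somewhere on the holes. This bound is attained by equal-strength holes when $pq>0$, and it is never attained when $pq<0$. In this article, we prove that it is nevertheless the exact infimum for every load. In particular, under pure shear there are finite systems of holes with analytic boundaries on which the hoop stress is arbitrarily small. We also control the stress away from the holes: when $pq\leq 0$, the stress concentration can be made arbitrarily small for every convex isotropic strength criterion, such as those of Tresca and von Mises. The holomorphic stress potential is constructed first, and the holes are recovered from it by solving an obstacle problem.
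\end{abstract}
\maketitle

\section{Introduction}

A hole in a loaded elastic plate raises the stress around it, and it is an old problem to shape and arrange holes so that this effect is as small as possible. Let the plate be infinite, with principal stresses $p$ and $q$ at infinity. For a finite system $K$ of traction-free holes, denote by $M(K)$ the maximum modulus of the hoop stress on $\pa K$. The problem is to find the infimum of $M(K)$.

For loads of the same sign, the answer dates from the 1970s. The maximum principle gives $M(K)\geq|p+q|$, as observed by Vigdergauz \cite{V76}, Wheeler \cite{Wh} and Banichuk \cite{Ban}. Equality holds for the equal-strength holes of Cherepanov \cite{Che}, also called harmonic holes \cite{BR}. For $pq<0$, such holes do not exist. The work on this case has been largely numerical. Vigdergauz and Cherkaev \cite{VC} and Cherkaev, Grabovsky, Movchan and Serkov \cite{CGMS} found curvilinear quadrilaterals as the single holes of least energy. Vigdergauz \cite{V06} minimized the hoop stress of a single hole under pure shear $q=-p$, and obtained about $2.8|p|$, against $4|p|$ for a circle. Configurations of two and three holes were optimized for energy in \cite{V08,V10}. As far as we know, the infimum of $M(K)$ has not been determined for any load with $pq<0$, and no system with $M(K)<\max(|p|,|q|)$ has been found.

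In this paper, we show that for all $p$ and $q$,
\begin{equation}\label{eq:main}
\inf_K M(K)=|p+q|,
\end{equation}
where $K$ runs over the nonempty finite systems of holes bounded by disjoint analytic Jordan curves. Under pure shear, the infimum is therefore zero. More precisely, for every $\vep>0$ we construct a system for which the principal stresses $\sigma_1,\sigma_2$ satisfy
\begin{equation}\label{eq:bounds}
|\sigma_1+\sigma_2-(p+q)|<\vep,\qquad |\sigma_1-\sigma_2|<\max\bigl(|p-q|,|p+q|\bigr)+\vep
\end{equation}
at every point of the plate. When $pq\leq0$, this says that neither the mean stress nor the largest shear stress exceeds its remote value by more than $\vep$. Since the problem is invariant under translations and dilations, one of the holes can be made to contain any prescribed bounded opening.

The number of holes depends on $\vep$, and we do not estimate it. The problem with a fixed number of holes is not addressed here. As in the works cited above, the setting is linear elasticity, in which contact between the sides of a hole is ignored.

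The construction reverses the usual order of data and unknowns. We first deform the uniform state by artificial sources. These change the trace of the stress very little, but make the stress nearly hydrostatic at every point where a source is present. The sources are then moved into a family of thin slots. Finally, we produce holes which contain the slots, so that no source is left in the material. The first step is an iteration of corrugations in the manner of Nash \cite{Nash}. The slots separate bundles of thin fibres, which carry a load and shear freely, as in the extremal materials of Milton and Cherkaev \cite{MC}. The use of an obstacle problem to construct extremal inclusions is due to Liu, James and Leo \cite{LJL}. The smoothness of our holes comes from the generic regularity theorem of Franceschini and Zato\'n \cite{FZ}, which follows the work of Monneau \cite{Mon} and of Figalli, Ros-Oton and Serra \cite{FRS}.

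The paper is arranged as follows. Section 2 collects what we use about Airy functions, biharmonic potentials and the obstacle problem. In Section 3, we construct the sources. In Section 4, we move them into slots. In Section 5, we prove \eqref{eq:bounds} for $p+q\neq0$. In Section 6, we treat pure shear, for which one explicit computation is placed in the Appendix.

\section{Background Materials}

We identify $\R^2$ with $\C$ and write $z=x+iy=re^{i\vartheta}$. Open discs are denoted by $D(a,\rho)$, and $D_\rho=D(0,\rho)$. Let $\Sy$ be the space of real symmetric $2\times2$ matrices, with inner product $L:M=\tr(LM)$ and norm $|M|$. We write $M(a,b)$ for the bilinear form of $M$, and $a\odot b=\frac12(a\otimes b+b\otimes a)$. Let
\[
M^\circ=M-\tfrac12(\tr M)I,\qquad \cof M=(\tr M)I-M,\qquad \gap M=\sqrt2\,|M^\circ|.
\]
Thus $\gap M$ is the difference of the eigenvalues of $M$, and $\gap D^2u=4|u_{zz}|$. The letter $G$ always denotes a bounded connected open set. A subset of $G$ is \emph{$\delta$-dense} if every point of $G$ is at distance less than $\delta$ from it.

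\subsection{Airy functions and hoop stress}
A \emph{hole system} is a nonempty finite union $K$ of disjoint closed Jordan domains with analytic boundaries. Let $\Omega=\C\setminus K$ and $A=\operatorname{diag}(q,p)$. The stress in $\Omega$ is $\sigma=\cof D^2U$, where the Airy function $U\in C^\infty(\ov\Omega)$ satisfies the following conditions.
\begin{itemize}
\item[(E1)] $\Delta U=\re\phi'$ for a single-valued holomorphic function $\phi$ on $\Omega$.
\item[(E2)] $\nabla U$ is constant on each component of $\pa K$.
\item[(E3)] $D^2U=A+O(r^{-2})$ as $z\to\infty$.
\end{itemize}
Condition (E1) says that $\sigma$ comes from a single-valued displacement, and (E2) says that the holes are free of traction. These conditions determine $\sigma$ uniquely; see \cite{Mus}. The principal stresses are the eigenvalues of $D^2U$. On $\pa K$, they are $0$ and the hoop stress $\Delta U$. Hence $M(K)=\max_{\pa K}|\Delta U|$. We recall the classical lower bound.

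\begin{proposition}\label{p:lower}
We have $\min_{\pa K}\Delta U\leq p+q\leq\max_{\pa K}\Delta U$. If $pq<0$, then $M(K)>|p+q|$.
\end{proposition}
\begin{proof}
The function $\Delta U$ is harmonic in $\Omega\cup\{\infty\}$, with value $p+q$ at $\infty$. This gives the first assertion. If $M(K)=|p+q|$, then $\Delta U$ is constant and $4U_{zz}$ is holomorphic. Its modulus is $|p+q|$ on $\pa K$ and $|p-q|$ at $\infty$, so $pq\geq0$.
\end{proof}

\subsection{Biharmonic potentials}
Let $E=\frac1{8\pi}r^2(\log r-1)$ be the fundamental solution of $\Delta^2$. Then $\Gamma=\Delta E=\frac1{2\pi}\log r$, and
\begin{equation}\label{eq:kernel}
D^2E=\frac1{4\pi}\Bigl((\log r-\tfrac12)I+\frac{z\otimes z}{r^2}\Bigr).
\end{equation}
Denote by $\mM(G)$ the space of real functions in $C_c^\infty(G)$ which are orthogonal to $1$, $x$ and $y$. We call them \emph{sources}. For a source $\mu$, and also for a compactly supported measure, put
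\[
X_\mu=D^2E*\mu,\qquad h_\mu=\tr X_\mu=\Gamma*\mu,\qquad \|\mu\|=\sup_\C|X_\mu|.
\]
For a source, $X_\mu=O(r^{-2})$ and $E*\mu=O(\log r)$ at infinity. For a vector field $u$ and a matrix field $P$, let
\[
e(u)=\tfrac12(\nabla u+\nabla u^T),\qquad \inc P=\pa_y^2P_{11}+\pa_x^2P_{22}-2\pa_x\pa_yP_{12}.
\]
Then $\inc e(u)=0$, and $\inc P\in\mM(G)$ for every $P\in C_c^\infty(G;\Sy)$.

\begin{lemma}\label{l:pot}
Let $D$ be a disc. The following hold with constants depending only on $D$.
\begin{itemize}
\item[(a)] If $\mu\in\mM(D)$, then $\|E*\mu\|_{C^1(D)}\leq C\sup|h_\mu|$.
\item[(b)] If $g\in C_c^\infty(D)$ and $|\beta|\leq2$, then $\|E*\pa^\beta g\|_{C^2(D)}\leq C\|g\|_{C^{1/2}}$. If $P\in C_c^\infty(D;\Sy)$, then $\|\inc P\|\leq C\|P\|_{C^{1/2}}$.
\item[(c)] If measures $\mu_n$ of total mass zero are supported in a fixed compact subset of $D$ and tend to zero as distributions, then $X_{\mu_n}\to0$ uniformly outside $D$.
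\item[(d)] If $P\in C_c^\infty(D;\Sy)$, then outside $\supp P$ we have $h_{\inc P}=\re\phi'$, where
\[
\phi(z)=-\frac1{2\pi}\int\frac{(P_{11}-P_{22}+2iP_{12})(\zeta)}{z-\zeta}\,d^2\zeta.
\]
\end{itemize}
\end{lemma}
\begin{proof}
For (a), take $\chi\in C_c^\infty(\C)$ equal to $1$ near $\ov D$. Since $\mu=\chi\Delta h_\mu$,
\[
E*\mu=\Gamma*(\chi h_\mu)-E*\bigl(2\dv(h_\mu\nabla\chi)-h_\mu\Delta\chi\bigr),
\]
and the derivatives of $E$ of order at most three are locally integrable. Part (b) is the Schauder estimate. For (c), the functions $\zeta\mapsto D^2E(z-\zeta)-D^2E(z-a)$, where $a$ is the centre of $D$ and $z\notin D$, form a bounded set in $C^\infty(D)$. Part (d) follows by integrating by parts twice.
\end{proof}

We shall often combine (b) with the fact that a function of size $O(\lambda)$ and with gradient $O(1)$ has $C^{1/2}$ norm $O(\lambda^{1/2})$.

\subsection{The obstacle problem}
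Let $f$ be smooth and positive on a closed ball $\ov B\subset\R^n$. A continuous function $u\geq0$ solves the obstacle problem if $\Delta u\leq f$ in $B$, with equality in $\{u>0\}$. We need three known results.

\begin{itemize}
\item[(O1)] A solution is locally $C^{1,1}$, and $\Delta u=f\,1_{\{u>0\}}$. Every point of the free boundary $\pa\{u>0\}$ is either regular or singular. Near a regular point at which $f$ is analytic, the free boundary is an analytic hypersurface, $u$ vanishes on one side of it, and $u$ is analytic up to it on the other side \cite{C77,C98,KN}.
\item[(O2)] Suppose that the zero set of $u$ is a closed ball inside $B$. If $u'$ is a solution for $f'$, with $u'$ sufficiently close to $u$ uniformly and $f'$ sufficiently close to $f$ in $C^1$, then the zero set of $u'$ is a closed domain whose boundary consists of regular points and is $C^1$-close to the sphere. This is the stability of regular free boundaries \cite{Sch,C98}.
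\item[(O3)] Let $n=2$, and let $u^t$ be a continuous nondecreasing family of solutions with the same $f$. Suppose that for every $t$ and every compact set $F\subset\pa B\cap\{u^t>0\}$, there is $c>0$ such that $u^{t'}-u^t\geq c(t'-t)$ on $F$ for all $t'>t$. Then the set of $t$ for which $u^t$ has a singular point has Hausdorff dimension zero \cite[Theorem 1.2(ii)]{FZ}.
\end{itemize}

\section{Sources and the Hessians of their potentials}\label{s:steer}

In this section, we show that the traceless part of $X_\mu$ can be prescribed approximately on a connected open set which carries $\mu$, with almost no change in the trace. We begin by observing that a source can be moved onto any sufficiently dense connected set.

\begin{lemma}\label{l:sweep}
Let $\mu\in\mM(G)$ and $\eta>0$. There is $\delta>0$ such that for every connected open $\delta$-dense set $G'\subset G$, some $\mu'\in\mM(G')$ satisfies $\|\mu'-\mu\|<\eta$.
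\end{lemma}
\begin{proof}
Tile the plane by squares $T$ of side $\delta$, and choose $z_T\in T\cap G$ in each square which meets $G$. If $\delta$ is small, $G'$ contains a polygonal arc joining the circles of radii $\delta$ and $2\delta$ about $z_T$. Let $\omega_T$ be a probability measure on this arc whose image under $|z-z_T|$ is uniform on $[\delta,2\delta]$. For $g\in C_c^\infty(G)$, put $g^\delta=\sum_T(\int_Tg)\,\omega_T$.

Then $g^\delta\to g$ weakly as $\delta\to0$, and $|g^\delta|(D(a,\rho))\leq C\rho$ for all discs, uniformly in $\delta$ and $G'$. The kernel \eqref{eq:kernel} is continuous away from the origin and has a logarithmic singularity. Hence $X_{g^\delta}$ is continuous and converges to $X_g$ locally uniformly.

Choose $g_0,g_1,g_2\in C_c^\infty(G)$ dual to $1,x,y$. The measure $\mu^\delta-\sum c_ig_i^\delta$ annihilates $1,x,y$ for suitable $c_i=o(1)$. By Lemma \ref{l:pot}(c), it converges to $\mu$ in the norm $\|\cdot\|$. A sufficiently fine mollification gives $\mu'$.
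\end{proof}

The next lemma provides the basic corrugation. It would be false for $L=I$, by the maximum principle.

\begin{lemma}\label{l:cell}
Let $L\in\Sy$, with $L^\circ\neq0$ and $L_{22}\neq0$. There are a strip $S=\{|y|\leq2-s\cos x\}$, $0<s<\frac12$, and a smooth function $u$ on $\R^2$ with bounded gradient and Hessian, such that
\[
\Delta^2u=0\ \text{ outside } S,\qquad L:D^2u\leq-1\ \text{ on }S.
\]
\end{lemma}
\begin{proof}
Write $Lu=L:D^2u$. Changing the signs of $L$ and $u$, we may assume that $L_{22}>0$. Let
\[
F(x,y)=(y-2)e^{2-y}\cos x+\tfrac s2e^{4-2y}\cos2x.
\]
On the curve $y=2-s\cos x$, we have $F=-s/2+O(s^2)$, which is negative for small $s$.

The functions $e^{k(ix-y)}$ and $ye^{k(ix-y)}$ are biharmonic. The operator $L$ acts on their span by a triangular matrix with diagonal entries $k^2(L_{22}-L_{11}-2iL_{12})\neq0$. Therefore there is a real biharmonic function $u_+$, periodic in $x$ and decaying exponentially as $y\to+\infty$, with $Lu_+=F$. In the same way we obtain $u_-$, decaying as $y\to-\infty$, with $Lu_-=F(x,-y)$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. The function $u_0=\chi(y)u_++\chi(-y)u_-$ is biharmonic outside $S$, and $Lu_0<0$ near $\pa S$.

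Put $d=2-s\cos x-|y|$. Let $b_1=\chi(|y|)e^{-n/d}$ inside $S$ and $b_1=0$ elsewhere. For small $s$, $L(\nabla d,\nabla d)\geq L_{22}/2$. At interior points of $S$ with $|y|\geq1$,
\[
Lb_1=e^{-n/d}\bigl((n^2d^{-4}-2nd^{-3})L(\nabla d,\nabla d)+nd^{-2}Ld\bigr)>0
\]
if $n$ is large. Finally, let $b_2(y)$ be smooth and convex, with $b_2''>0$ on $[-1,1]$ and $b_2''=0$ outside $[-\frac32,\frac32]$. Choose $C_1$ so that $L(u_0-C_1b_1)<0$ on $S\cap\{|y|\geq1\}$, and then $C_2$ so that $L(u_0-C_1b_1-C_2b_2)<0$ on $S$. By periodicity, a multiple of this function has the required properties.
\end{proof}

We now place these corrugations along the edges of a grid. The vertices need a separate treatment.

\begin{lemma}\label{l:step}
For every $L\in\Sy$ with $L^\circ\neq0$, there is a constant $C_L$ with the following property. Let $\mu\in\mM(G)$, let $f$ be continuous and positive on $\ov G$, and let $\eta>0$. Then there are a connected open $\eta$-dense set $G'\subset G$ and $\mu'\in\mM(G')$ such that $Z=X_{\mu'}-X_\mu$ satisfies
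\[
L:Z\leq-f\ \text{ on }G',\qquad |Z|\leq C_Lf\ \text{ on }G,\qquad |Z|\leq\eta\ \text{ outside }G.
\]
\end{lemma}
\begin{proof}
Fix unit vectors $t_1,t_2$ with $L(t_1,t_1)\neq L(t_2,t_2)$ and $L(t_i^\perp,t_i^\perp)\neq0$. Take a compact connected $\delta$-dense subset of $G$, and a fine lattice of parallelograms with sides parallel to $t_1$ and $t_2$. Let $\Sigma$ be the union of the edges of the cells which meet this subset. It is a connected finite graph in $G$, it is $2\delta$-dense, and each of its vertices has edges in both directions. We choose $\delta<\eta/2$ so small that Lemma \ref{l:sweep} moves $\mu$ onto any connected open subset of $G$ containing $\Sigma$, with an error less than $\eta/4$ and less than $\min f/(2+2|L|)$.

\emph{The vertices.} Fix $\omega\in C_c^\infty(0,1)$ with $\int\omega(s)\,ds=1$ and $\int s\,\omega(s)\,ds=0$. For a vertex $v$ and a small $\rho$, let $\nu_v$ be the image of $\omega(s)\,ds$ under $s\mapsto v\pm\rho st_1$, minus its image under $s\mapsto v\pm\rho st_2$. The signs are chosen so that $\nu_v$ is supported on $\Sigma$. This measure annihilates $1,x,y$. The field $X_{\nu_v}$ is continuous. By scaling, it is bounded independently of $\rho$, and it tends to zero uniformly away from $v$ as $\rho\to0$. By \eqref{eq:kernel},
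\[
X_{\nu_v}(v)=\tfrac1{4\pi}(t_1\otimes t_1-t_2\otimes t_2).
\]
For small $\rho$, a linear combination $\nu$ of the $\nu_v$ therefore satisfies $L:X_\nu<-2f$ at every vertex, $|X_\nu|\leq C_1f$ on $G$, and $|X_\nu|<\eta/4$ outside $G$. Here $C_1$ depends only on $L$. The first inequality persists on small open discs $D_v\subset G$ about the vertices.

\emph{The edges.} Let $C_2=C_1|L|+3$. For each edge $e$, choose $a_e\in C_c^\infty(G)$ with $0\leq a_e\leq2C_2f$ and $a_e>C_2f$ on $e\setminus\bigcup D_v$. We take the supports to be disjoint, and such that $\supp a_e$ meets no other edge and projects orthogonally into $e$. In Cartesian coordinates whose $x$-axis contains $e$, let $u$ and $S$ be given by Lemma \ref{l:cell}. Put $u_{e,\lambda}=\lambda^2u(z/\lambda)$, and let $S_{e,\lambda}$ be the part of $\lambda S$ which projects onto $e$.

As $\lambda\to0$, $u_{e,\lambda}\to0$ locally in $C^{1,1/2}$. The difference $\Delta^2(a_eu_{e,\lambda})-a_e\Delta^2u_{e,\lambda}$ involves at most three derivatives of $u_{e,\lambda}$. It thus has the form $\sum_{|\beta|\leq2}\pa^\beta g_\beta$ with $g_\beta\to0$ in $C^{1/2}$. The moments of $\sum_ea_e\Delta^2u_{e,\lambda}$ tend to zero. We cancel those of order at most one by $o(1)$ multiples of three fixed smooth functions, supported in a closed disc $D'\subset D_v$ about one vertex which avoids every $\supp a_e$. Call the resulting source $\nu_\lambda$. By Lemma \ref{l:pot}(b) and (c),
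\[
X_{\nu_\lambda}=\sum_ea_eD^2u_{e,\lambda}+o(1)\qquad\text{uniformly on }\C.
\]

On each closed edge, $L:X_\nu-a_e<-2f$. It follows that for small $\lambda$,
\begin{equation}\label{eq:good}
L:(X_\nu+X_{\nu_\lambda})<-2f
\end{equation}
on $D'\cup\bigcup_eS_{e,\lambda}$. This set is connected, and it contains $\Sigma$ and the supports of $\nu$ and $\nu_\lambda$. Let $G'$ be the component containing it of the open subset of $G$ on which \eqref{eq:good} holds. We define $\mu'$ as the sum of $\nu_\lambda$, a fine mollification of $\nu$, and the source obtained by moving $\mu$ onto $G'$.
\end{proof}

Iterating this lemma, we obtain

\begin{proposition}\label{p:steer}
Let $\mu\in\mM(G)$, let $Y:\ov G\to\Sy$ be continuous with $\tr Y=0$, and let $\eta>0$. There are a connected open $\eta$-dense set $G'\subset G$ and $\mu'\in\mM(G')$ such that $Z=X_{\mu'}-X_\mu$ satisfies
\[
|Z-Y|\leq3\eta\ \text{ on }G',\qquad \min_{0\leq s\leq1}|Z-sY|\leq3\eta\ \text{ on }G,\qquad |Z|\leq3\eta\ \text{ outside }G.
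\]
\end{proposition}
\begin{proof}
Let $a=1+\max|Y|$, and let $\Lambda$ be the compact set of unit matrices $L$ with $a|L^\circ|\geq\eta/2$. Cover $\Lambda$ by finitely many balls $|L-L_i|<1/(2C_{L_i})$, where $L_i\in\Lambda$. Choose continuous functions $\chi_i:\Sy\to[0,1]$ such that $\chi_i(M)\neq0$ only if $M\neq0$ and $M/|M|$ is in the $i$th ball, and such that $\sum\chi_i(M)\geq1$ whenever $|M|\geq\eta/2$ and $M/|M|\in\Lambda$.

Let $\delta$ be the reciprocal of a large integer. Starting from $G_0=G$ and $\mu_0=\mu$, we construct decreasing sets $G_j$ and $\mu_j\in\mM(G_j)$, $j\leq1/\delta$, such that $M_j=X_{\mu_j}-X_\mu-j\delta Y$ satisfies
\begin{equation}\label{eq:ind}
|M_j|\leq\eta(1+j\delta)\quad\text{on }G_j.
\end{equation}
To pass from $j$ to $j+1$, apply Lemma \ref{l:step} once for each $i$ in succession, with the matrix $L_i$, the function $f_i=2a\delta\chi_i(M_j)+\delta^2$ and the tolerance $\delta^2$. Let $Z_i$ be the increments and $G_{j+1}$ the last set obtained. Then $M_{j+1}-M_j=\sum Z_i-\delta Y=O(\delta)$. Here and below, the implied constants are independent of $j$ and $\delta$.

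Consider a point of $G_{j+1}$. If $|M_j|\leq\eta/2$ there, then $|M_{j+1}|\leq\eta$ for small $\delta$. Otherwise, let $L=M_j/|M_j|$. If $\chi_i(M_j)=0$, then $Z_i=O(\delta^2)$. If $\chi_i(M_j)\neq0$, then
\[
L:Z_i\leq-f_i+|L-L_i|C_{L_i}f_i\leq-a\delta\chi_i(M_j).
\]
Consequently,
\[
|M_{j+1}|\leq|M_j|+a\delta\Bigl(|L^\circ|-\sum\chi_i(M_j)\Bigr)+O(\delta^2).
\]
The middle term is nonpositive if $L\in\Lambda$, and is at most $\eta\delta/2$ otherwise. This proves \eqref{eq:ind} for small $\delta$.

Let $G'$ and $\mu'$ be the final set and source. The set $G'$ is $O(\delta)$-dense. At a point outside $G_j$, all the increments made after stage $j$ add up to $O(\delta)$. Hence $Z=O(\delta)$ outside $G$, and $|Z-j\delta Y|\leq2\eta+O(\delta)$ on $G_j\setminus G_{j+1}$.
\end{proof}

\section{Convex Airy functions and slots}\label{s:slots}

By Lemma \ref{l:pot}(d), a source $\inc P$ is consistent with (E1) if $\supp P$ is covered by holes. A hole is a region where the Airy function is affine. We now show that a convex function can be made affine near $\supp P$, at a small cost, if one scalar condition holds. The role of this condition is explained by the following lemma.

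\begin{lemma}\label{l:work}
Let $V\in C^\infty(G)$ with $D^2V>0$, and let $\mu\in\mM(G)$ with $\int V\mu=0$. Then there is $P\in C_c^\infty(G;\Sy)$ such that $\inc P=\mu$ and $\cof D^2V:P=0$.
\end{lemma}
\begin{proof}
Since $G$ is connected, every function in $C_c^\infty(G)$ with integral zero is the divergence of a field in $C_c^\infty(G;\R^2)$. Thus $\mu=\dv v$. The components of $v$ have integral zero because $\mu$ is orthogonal to $x$ and $y$. Hence $\mu=\dv\dv M$, where $M$ can be taken symmetric, and $P_0=\cof M$ satisfies $\inc P_0=\mu$.

The field $\sigma=\cof D^2V$ is invertible and divergence free, and $\int\sigma:P_0=\int V\mu=0$. Write $\sigma:P_0=\dv w$ with $w\in C_c^\infty(G;\R^2)$. Since $\sigma:e(u)=\dv(\sigma u)$, we can take $P=P_0-e(\sigma^{-1}w)$.
\end{proof}

A matrix field can be concentrated on its null curves with little effect on the potential.

\begin{lemma}\label{l:conc}
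Let $f$ be smooth and without critical points on a bounded open set $O$, and let $P\in C_c^\infty(O;\Sy)$ satisfy $P(\nabla^\perp f,\nabla^\perp f)=0$. Let $\omega_\lambda$ be uniformly bounded smooth functions on $\R$, with mean value one on each interval $[k\lambda,(k+1)\lambda]$, $k\in\mathbb Z$. Then $\|\inc(\omega_\lambda(f)P-P)\|\to0$ as $\lambda\to0$.
\end{lemma}
\begin{proof}
We have $P=a\odot\nabla f$ with $a\in C_c^\infty(O;\R^2)$. The function $g(t)=\int_0^t(\omega_\lambda-1)$ is $O(\lambda)$ and has bounded derivative. Now use the identity
\[
\omega_\lambda(f)P-P=e(g(f)a)-g(f)e(a)
\]
and Lemma \ref{l:pot}(b).
\end{proof}

We apply this lemma twice, once for each family of null curves.

\begin{proposition}\label{p:slots}
Let $V$ be smooth with $D^2V>0$ on the closed $\rho$-neighbourhood of $G$. Let $\mu\in\mM(G)$ with $\int V\mu=0$, and let $\eta>0$. Then there are $P\in C_c^\infty(G;\Sy)$, $b\in C_c^\infty(G)$ and finitely many points $z_1,z_2,\ldots\in G$ with the following properties, where $\ell_k$ is the affine function tangent to $V$ at $z_k$.
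\begin{itemize}
\item[(a)] $\|\inc P-\mu\|\leq\eta$ and $\Delta b\geq-\eta$.
\item[(b)] $V-b\geq\ell_k$ on $\ov D(z_k,\rho)$.
\item[(c)] Every point of $\supp P$ has a neighbourhood in some $D(z_k,\rho)$ on which $V-b=\ell_k$.
\end{itemize}
\end{proposition}
\begin{proof}
If $\mu=0$, take $P=0$, $b=0$ and any $z_1$. Assume that $\mu\neq0$. We shall use cut-off functions $\kappa\in C_c^\infty(-1,1)$ with
\begin{equation}\label{eq:cut}
0\leq\kappa\leq1,\qquad \kappa=1\text{ near }0,\qquad |t\kappa'(t)|+|t^2\kappa''(t)|\leq\zeta.
\end{equation}
They exist for every $\zeta>0$, as slowly varying functions of $\log|t|$.

\emph{Step 1. A foliation.} Let $P_0$ be given by Lemma \ref{l:work}, and let $O=\{P_0\neq0\}$. On $O$, the form $P_0$ is orthogonal to a positive definite form, so it is indefinite. Of its two null lines, select the one at which it changes from negative to positive under counterclockwise rotation. This is a smooth line field, and it defines a foliation of $O$.

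Multiply $P_0$ by a fixed smooth function of $|P_0|/\tau$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. The change has size $O(\tau)$ and gradient $O(1)$. For small $\tau$, we obtain $P_1\in C_c^\infty(O;\Sy)$ with $\|\inc P_1-\mu\|<\eta/3$.

Choose finitely many flow boxes $\Psi_i:[-3,3]^2\to O$ of diameter less than $\rho/2$, with coordinates $(s,f_i)$ such that $f_i$ is constant on the leaves. Choose also smooth functions $\chi_i$, compactly supported in $\Psi_i((-1,1)^2)$, whose sum is $1$ on $\supp P_1$. A \emph{plaque} is an arc $\gamma=\Psi_i([-2,2]\times\{c\})$ with $|c|\leq1$, parametrized by $s$. All the estimates below are uniform over the compact family of plaques.

\emph{Step 2. Separated plaques.} Let $\lambda$ be the reciprocal of a large integer. For each $i$ and each interval $[k\lambda,(k+1)\lambda]\subset[-1,1]$, we select one plaque of the $i$th box, with $f_i$ in the middle half of the interval. We claim that the selected plaques can be kept at mutual distance at least $c_0\lambda$, with $c_0>0$ independent of $\lambda$.

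Within one box this is automatic. Treat the boxes in turn. The intersection of $\Psi_i([-\frac52,\frac52]^2)$ and $\Psi_j([-\frac52,\frac52]^2)$ is covered by finitely many open sets, on each of which $f_j$ is a bi-Lipschitz function of $f_i$. The selected values of $f_j$ are $\lambda/2$-separated. In a given interval of length $\lambda$, the values of $f_i$ whose plaques come within $c_0\lambda$ of a plaque selected in an earlier box therefore have measure at most $Cc_0\lambda$. This proves the claim for small $c_0$.

\emph{Step 3. Ruled strips.} For a selected plaque $\gamma$, let $\ell_s$ be tangent to $V$ at $\gamma(s)$, and let $\bm(s)$ be a smooth unit vector with $D^2V(\gamma',\bm)=0$. It is transversal to $\gamma$, so $z=\gamma(s)+t\bm(s)$ defines coordinates $(s,t)$ near $\gamma$. In the basis $\gamma',\bm$, the form $D^2V$ is diagonal. Thus $\cof D^2V:P_1=0$ and $P_1(\gamma',\gamma')=0$ imply
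\begin{equation}\label{eq:null}
P_1(\bm,\bm)=0\quad\text{on }\gamma.
\end{equation}

Define $R_\gamma(z)=\ell_s(z)$ for $z=\gamma(s)+t\bm(s)$. By the choice of $\bm$, $\nabla R_\gamma=\nabla V(\gamma(s))$. Hence $q_\gamma=V-R_\gamma$ vanishes on $\gamma$ together with its gradient, and its Hessian there is nonnegative of rank one. For small $|t|$,
\[
0\leq q_\gamma\leq Ct^2,\qquad|\nabla q_\gamma|\leq C|t|,\qquad\Delta q_\gamma\geq0.
\]
For $c_1<c_0/2$, the strips $T_\gamma=\{|s|<2,\ |t|<c_1\lambda\}$ are disjoint. Take $\xi\in C_c^\infty(-2,2)$ with $0\leq\xi\leq1$ and $\xi=1$ on $[-\frac32,\frac32]$, and put
\[
V_1=V-\sum_\gamma\xi(s)\,\kappa\Bigl(\frac t{c_1\lambda}\Bigr)\,q_\gamma.
\]
By \eqref{eq:cut}, $\Delta V_1\leq\Delta V+C\zeta+C\lambda$. We fix $\zeta$ so that $\Delta V_1\leq\Delta V+\eta/2$ for all small $\lambda$. We have $V_1\geq R_\gamma$ on $T_\gamma$, with equality on a substrip $|s|\leq\frac32$, $|t|\leq c_2\lambda$. Here $c_2>0$ does not depend on $\lambda$.

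If $c_1$ is small, there is $c_3>0$ such that for $|s_0|\leq\frac43$ and small $\lambda$,
\begin{equation}\label{eq:sep}
V_1-\ell_{s_0}\geq c_3(s-s_0)^2\ \text{ on }T_\gamma,\qquad V_1-\ell_{s_0}\geq c_3\lambda^2\ \text{ on }\ov D(\gamma(s_0),\rho)\setminus T_\gamma.
\end{equation}
Indeed,
\begin{equation}\label{eq:ruled}
R_\gamma-\ell_{s_0}=(V-\ell_{s_0})(\gamma(s))+t\bigl(\nabla V(\gamma(s))-\nabla V(\gamma(s_0))\bigr)\cdot\bm(s).
\end{equation}
The first term is comparable to $(s-s_0)^2$, and the second is $O(|t|(s-s_0)^2)$. This gives the first inequality. For the second, we use $V-\ell_{s_0}\geq c|z-\gamma(s_0)|^2$. Outside $T_\gamma$, $V_1$ differs from $V$ only in the other strips. There $|z-\gamma(s_0)|\geq c_0\lambda/2$, while $V-V_1\leq Cc_1^2\lambda^2$.

Apply Lemma \ref{l:conc} to each $\chi_iP_1$ and $f_i$. We take for $\omega_\lambda$ a sum of equal bumps centred at the selected values, whose width is a small fixed multiple of $\lambda$. This replaces $P_1$ by a sum of fields $P_\gamma$, each supported in $|s|<\frac54$, $|t|<c_2\lambda$. By \eqref{eq:null}, the function $P_\gamma(\bm(s),\bm(s))$ has size $O(\lambda)$ and gradient $O(1)$. Put
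\[
P_\gamma'=P_\gamma-P_\gamma(\bm,\bm)\,\bm\otimes\bm.
\]
The supports are disjoint, so Lemma \ref{l:pot}(b) shows that $\|\inc\sum P_\gamma'-\mu\|<2\eta/3$ for small $\lambda$. We now fix $\lambda$.

\emph{Step 4. Slots.} For small $\delta$, let the $z_k$ be all the points $\gamma(s_0)$ with $\gamma$ selected, $s_0\in\delta\mathbb Z$ and $|s_0|\leq\frac43$. Put $q_k=V_1-\ell_k$ and $a=c_3\delta^2/8$. By \eqref{eq:sep}, $q_k\geq0$ on $\ov D(z_k,\rho)$, and the set $N_k=\{z\in\ov D(z_k,\rho):q_k<a\}$ is relatively compact in $T_\gamma\cap\{|s-s_0|<\delta/2\}$. In particular, the $N_k$ are disjoint. Since $q_k$ is nonnegative and has bounded Hessian, $|\nabla q_k|^2\leq Cq_k$ on $N_k$, with $C$ independent of $\delta$.

With a new cut-off \eqref{eq:cut}, let $g(t)=t(1-\kappa(t/a))$. Define $V_2=\ell_k+g(q_k)$ on $N_k$, and $V_2=V_1$ elsewhere. On $N_k$,
\[
\Delta V_2=g'(q_k)\Delta V_1+g''(q_k)|\nabla q_k|^2\leq\max(\Delta V_1,0)+C\zeta.
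\]
We fix the new $\zeta$, independently of $\delta$, so that $b=V-V_2$ satisfies $\Delta b\geq-\eta$. Property (b) is clear on $N_k$ and outside $\bigcup N_j$. At a point of $N_j\cap\ov D(z_k,\rho)$ with $j\neq k$, we have $V_2\geq\ell_j>V_1-a\geq\ell_k$.

By \eqref{eq:ruled}, $V_2=\ell_k$ on the slot $|s-s_0|<c_4\delta$, $|t|<c_2\lambda$, where $c_4>0$ does not depend on $\delta$. Since $P_\gamma'(\bm,\bm)=0$, Lemma \ref{l:conc} applies to $P_\gamma'$ with $f=s$ and period $\delta$. It replaces $\sum P_\gamma'$ by a field $P$ supported in the slots. This gives (c), and (a) holds for small $\delta$.
\end{proof}

\section{The obstacle problem and loads with nonzero trace}\label{s:trace}

We first arrange the scalar condition of Proposition \ref{p:slots}, in a form which also covers pure shear. Let $G^+$ be a bounded open neighbourhood of $\ov G$. Suppose that to each $\mu\in\mM(G)$ there is assigned a function
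\begin{equation}\label{eq:hat}
\hat V_\mu=E*\mu+H_\mu\quad\text{on }G^+.
\end{equation}
We assume that $H_\mu$ is bounded and biharmonic, that $H_{\mu+\Delta^2v}=H_\mu$ for $v\in C_c^\infty(G)$, and that $\mu\mapsto H_\mu$ is continuous from the norm $\sup|h_\mu|$ to the uniform norm. Put $W(\mu)=\int\hat V_\mu\,\mu$.

\begin{proposition}\label{p:prep}
Let $\mu^0\in\mM(G)$ be nonzero, with $W(\mu^0)=0$ and $\Delta\hat V_{\mu^0}>0$ on $\ov G$. Put $Y=-(D^2\hat V_{\mu^0})^\circ$, and let $\vep>0$. There are a connected open set $G'\subset G$, a constant $c>0$ and a segment $\mu_t=\mu'+t\nu'$, $|t|\leq1$, in $\mM(G')$ such that:
\begin{itemize}
\item[(a)] $D^2\hat V_{\mu_t}\geq cI$ and $\gap D^2\hat V_{\mu_t}<\vep$ on $G'$;
\item[(b)] $Z=X_{\mu_t}-X_{\mu^0}$ satisfies $\min_{0\leq s\leq1}|Z-sY|<\vep$ on $G$, and $|Z|<\vep$ outside $G$;
\item[(c)] $W(\mu_{-1})$ and $W(\mu_1)$ have opposite signs.
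\end{itemize}
\end{proposition}
\begin{proof}
If $\chi\in C_c^\infty(G^+)$ equals $1$ on $G$, then $W(\mu)=\int h_\mu\,\Delta(\chi\hat V_\mu)$. By Lemma \ref{l:pot}(a), $W$ is continuous for the norm $\sup|h_\mu|$.

Choose $v\in C_c^\infty(G)$ with $\int v\mu^0\neq0$, and let $\nu=\Delta^2v$. Then $E*\nu=v$ and
\[
W(\mu^0+t\nu)=2t\int v\mu^0+t^2\int(\Delta v)^2.
\]
Replace $v$ by a small multiple, so that this has opposite signs at $t=\pm1$ and $|D^2v|<\frac14\min(\vep,\min_{\ov G}\Delta\hat V_{\mu^0})$.

Apply Proposition \ref{p:steer} to $\mu^0$ and $Y$ to obtain $G'$ and $\mu'$. By Lemma \ref{l:sweep}, there is $\nu'\in\mM(G')$ with $\|\nu'-\nu\|\to0$ as $\eta\to0$. Since $\tr Y=0$, $h_{\mu_t}$ converges uniformly to $h_{\mu^0+t\nu}$. Hence $W(\mu_t)\to W(\mu^0+t\nu)$, and $H_{\mu_t}\to H_{\mu^0}$ in $C^2(\ov G)$. On $G'$,
\[
D^2\hat V_{\mu_t}=\tfrac12(\Delta\hat V_{\mu^0})I+tD^2v+o(1).
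\]
All three assertions follow for small $\eta$.
\end{proof}

For the rest of this section, let $\alpha=p+q\neq0$. Changing the sign of the load, we may assume that $\alpha>0$. Take $G=D_1$ and
\[
\hat V_\mu=V_\mu=\tfrac12A(z,z)+E*\mu.
\]
For $\mu^0=\Delta f$ with $f\in C_c^\infty(G)$, we have $\Delta V_{\mu^0}=\alpha+f$ and $W(\mu^0)=\int f(\alpha+f)$. Let $f=sf_1+s'f_2$, where $f_1\neq0$, $\int f_1=0$ and $\int f_2=1$. For small $s\neq0$, the equation $W(\mu^0)=0$ has a solution $s'=O(s^2)$. Given $\vep>0$, we can thus apply Proposition \ref{p:prep} with $\|\mu^0\|<\vep$. We obtain
\begin{equation}\label{eq:macro}
|\Delta V_{\mu_t}-\alpha|\leq C\vep,\qquad\gap D^2V_{\mu_t}\leq|p-q|+C\vep\qquad\text{on }\C.
\end{equation}
Constants which multiply $\vep$ will always be absolute.

Next we construct a barrier. Choose a connected open set $G_1$, relatively compact in $G'$, which contains the supports of $\mu'$ and $\nu'$. Choose $\rho>0$ so that the closed $\rho$-neighbourhood $N$ of $G_1$ lies in $G'$. Take $\chi,\theta\in C_c^\infty(G')$ with $\chi=1$ on $N$, $\theta\geq0$, and $\theta=1$ on $\supp\chi$. Let $\Theta=-\Gamma*\theta$.

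For small $\tau>0$, Proposition \ref{p:prep}(c) gives $t\in(-1,1)$ such that
\[
V=\hat V_{\mu_t}+\tau\Theta\qquad\text{satisfies}\qquad\int V\mu_t=0.
\]
Moreover, $D^2V\geq\frac c2I$ on $N$. Apply Proposition \ref{p:slots} to $V$ and $\mu_t$ on $G_1$, with $\eta$ a small multiple of $\tau$, and put
\begin{equation}\label{eq:barrier}
V_*=V_{\inc P},\qquad h_*=\Delta V_*,\qquad w=V_*-V_{\mu_t},\qquad\ov V=V-b+(1-\chi)w.
\end{equation}
The function $w$ is $O(\eta)$ in $C^2(\ov G)$. Therefore $h_*>0$ on $N$, and
\begin{equation}\label{eq:super}
\Delta(\tau\Theta-b-\chi w)\leq0.
\end{equation}
Since $\ov V-V_*=\tau\Theta-b-\chi w$, this means that $\Delta\ov V\leq h_*$. On $F=\bigcup\ov D(z_k,\rho)\subset N$, define the upper semicontinuous obstacle
\[
\psi(z)=\max\{\ell_k(z):|z-z_k|\leq\rho\}.
\]
By Proposition \ref{p:slots}, $\ov V\geq\psi$ on $F$, with equality near $\supp P$.

Let $m_0=\tau\int\theta$ and $m_0\leq m\leq2m_0$. Let $\nu_m$ be the equilibrium measure of mass $m$ on $F$ for the kernel $-\Gamma$ and the lower semicontinuous external field $V_*-\psi$. By \cite[Theorem I.1.3]{ST}, there is a constant $c_m$ such that
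\[
U_m=V_*-\Gamma*\nu_m-c_m
\]
satisfies $U_m\geq\psi$ quasi-everywhere on $F$, and $U_m\leq\psi$ on $\supp\nu_m$. Let $K_m$ be the compact set $\{z\in F:U_m\leq\psi\}$.

\begin{proposition}\label{p:holes}
If $\tau$ is small, then for almost every $m\in[m_0,2m_0]$, the set $K_m$ is a hole system with $\supp P$ in its interior, and $U_m$ is its Airy function.
\end{proposition}
\begin{proof}
We first show that the rims of the discs play no role. The constants here do not depend on $\tau$ or on the points $z_k$. On $D(z_1,\sqrt\tau)$, we have $V_*-\ell_1\leq C\tau$. Averaging $U_m\geq\ell_1$ over this disc gives $c_m\leq C\tau\log(1/\tau)$. Since $-\Gamma*\nu_m\geq-C\tau$ on $N$,
\begin{equation}\label{eq:below}
U_m\geq V-C\tau\log(1/\tau)\quad\text{on }N.
\end{equation}
By the uniform convexity of $V$, for small $\tau$ we get $U_m>\ell_k$ on $\rho/2\leq|z-z_k|\leq\rho$. As $U_m-V_*$ is superharmonic, $U_m\geq\ell_k$ holds at every point of $D(z_k,\rho)$. Thus $U_m\geq\psi$ on $F$.

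Near a point $z\in K_m$, it follows that $\psi$ is the maximum of those $\ell_k$ for which $|z-z_k|<\rho/2$ and $\ell_k(z)=U_m(z)$. So $U_m$ is continuous on $\supp\nu_m$, and hence on $\C$ by the continuity principle for potentials. If two of these $\ell_k$ were different, the mean of $U_m$ on a small circle of radius $r$ about $z$ would be at least $U_m(z)+c'r$ with $c'>0$. This contradicts $\Delta U_m\leq h_*$. Therefore $\psi$ is affine near each point of $K_m$, and $U_m-\psi$ solves the obstacle problem there with $f=h_*$. By (O1), $\Delta U_m=h_*1_{\C\setminus K_m}$.

The complement of $K_m$ is connected. Otherwise, the outer boundary of a bounded component would be a connected subset of $K_m$, on which $U_m$ equals a single affine function. Distinct points $z_k$ with the same tangent plane are more than $\rho$ apart, so this boundary lies in one disc $D(z_k,\rho/2)$, and $U_m=\ell_k$ on it. Since $U_m$ is subharmonic in that disc, $U_m\leq\ell_k$ on the component, which is absurd.

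The function $\ov V-U_m$ is superharmonic outside $K_m$ and nonnegative on $K_m$. At infinity it equals $\frac{m-m_0}{2\pi}\log r+O(1)$. Hence $U_m\leq\ov V$, and $\supp P$ lies in the interior of $K_m$.

For $m<m'$, the same comparison gives $U_m\geq U_{m'}$ and $K_m\subset K_{m'}$. If $g_m$ is the Green function of $\C\setminus K_m$ with pole at infinity, the maximum principle then yields
\[
\frac{m'-m}{2\pi}\,g_{m'}\leq U_m-U_{m'}\leq\frac{m'-m}{2\pi}\,g_m.
\]
Cover $K_{2m_0}$ by finitely many discs in $F$ on whose closures $\psi$ is affine. On each of them, (O3) applies to $U_m-\psi$ with the parameter $-m$. For almost every $m$, all points of $\pa K_m$ are therefore regular. Since $h_*$ is harmonic near $\pa K_m$, (O1) shows that $K_m$ is a hole system and that $U_m$ is smooth up to $\pa K_m$. Condition (E1) follows from Lemma \ref{l:pot}(d). Condition (E2) holds because $U_m$ is $C^1$ and affine on each hole, and (E3) follows from the definition of $U_m$.
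\end{proof}

It remains to estimate the stress.

\begin{theorem}\label{t:trace}
If $p+q\neq0$, then for every $\vep>0$ there is a hole system for which \eqref{eq:bounds} holds on $\ov\Omega$.
\end{theorem}
\begin{proof}
Take $K=K_m$ and $U=U_m$ as in Proposition \ref{p:holes}. For small $\tau$, $V_*$ satisfies \eqref{eq:macro}, and $\gap D^2V_*\leq C\vep$ on $N$. In particular, $|\Delta U-\alpha|\leq C\vep$ in $\Omega$. The function
\[
\Phi=4(U-V_*)_{zz}=\frac1\pi\int\frac{d\nu_m(\zeta)}{(z-\zeta)^2}
\]
is holomorphic in $\Omega$ and vanishes at infinity. On $\pa K\subset N$, we have $\gap D^2U=h_*$. Hence $|\Phi|\leq\alpha+C\vep$ on $\pa K$, and so on $\Omega$. This gives $\gap D^2U\leq\alpha+C\vep$ on $N\cap\ov\Omega$. Outside $N$, $|\Phi|\leq4m/(\pi\rho^2)<\vep$ for small $\tau$, so $\gap D^2U\leq|p-q|+C\vep$. As $\vep$ is arbitrary, the theorem follows.
\end{proof}

\section{Pure shear and odd Airy functions}\label{s:shear}

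When $p+q=0$, the hoop stress cannot be positive on all the holes. This case does not follow by a limit from Theorem \ref{t:trace}, because the holes depend on the load. We shall carry out the construction in one quadrant, reflect it, and add a nearly circular hole at the origin. After a rotation and a scaling of the load, the remote Airy function is $xy$, and $|p-q|=2$.

Let $Q=\{x>0,\ y>0\}$. We call a function \emph{odd} if it is odd in $x$ and in $y$. If $g$ is supported in $Q$, its odd extension is denoted by $g^\#$. An odd function $u$ has the familiar lift
\[
\tilde u(\mathbf x,\mathbf y)=\frac{u(|\mathbf x|,|\mathbf y|)}{|\mathbf x||\mathbf y|},\qquad(\mathbf x,\mathbf y)\in\R^3\times\R^3.
\]
Lifting commutes with $\Delta$, and preserves smoothness and $C^\infty$ convergence. The value of $\tilde u$ is the mean of $u_{xy}$ over $[0,|\mathbf x|]\times[0,|\mathbf y|]$. We write $B_\rho$ for balls about the origin of $\R^6$, and again $r$ for the distance to the origin.

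Fix a smooth positive function $k(r)$ which is constant near $0$ and equals $r^{-4}$ for $r\geq\frac14$. For $0<\vep<1$, put $h_c=\vep xy\,k(r)$ and $w_c=E*\Delta h_c$. Outside $D_{1/4}$, we have $h_c=\re(-i\vep/2z)'$. For $\ov G\subset Q\setminus\ov D_5$ and $\mu\in\mM(G)$, we now define
\[
V_\mu=xy+w_c+E*\mu^\#,\qquad\hat V_\mu=V_\mu+\Pi[V_\mu].
\]
Here $\Pi[V]$ is the odd function whose lift is the least nonnegative superharmonic function on $\R^6$ that is at least $-\tilde V$ on $\ov B_2$. It is harmonic outside $\ov D_2$, and by minimality,
\begin{equation}\label{eq:Pi}
|\tilde\Pi[V]-\tilde\Pi[V']|\leq\min(1,16r^{-4})\sup_{B_2}|\tilde V-\tilde V'|.
\end{equation}
By \eqref{eq:Pi}, Lemma \ref{l:pot}(a) and interior estimates for biharmonic functions, $\hat V_\mu$ satisfies the assumptions made in \eqref{eq:hat}.

The model for the central hole is $V^c=\frac\vep8xy+w_c$. The lift of $V^c+\Pi[V^c]$ is $\vep v_0$, where
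\[
v_0=0\ \text{ for }r\leq1,\qquad v_0=\tfrac18(1-r^{-2})^2\ \text{ for }r\geq1.
\]
Indeed, $\vep v_0-\tilde V^c$ is the Newtonian potential of $\vep k\,1_{B_1}$. This is the classical solution for a circular hole. The source from which we start is given by the next lemma, whose proof is in the Appendix.

\begin{lemma}\label{l:init}
For every $\delta>0$, there are $G$ with $\ov G\subset Q\setminus\ov D_5$ and a nonzero $\mu^0\in\mM(G)$ such that:
\begin{itemize}
\item[(a)] $\Delta V_{\mu^0}>0$ on $\ov G$, and $W(\mu^0)=0$;
\item[(b)] $|\Delta V_{\mu^0}|\leq C\vep$ and $\gap D^2V_{\mu^0}\leq2+C\vep$ on $\C$;
\item[(c)] $\|\tilde V_{\mu^0}-\tilde V^c\|_{C^3(B_4)}<\delta$.
\end{itemize}
\end{lemma}

With this lemma, we can prove

\begin{theorem}\label{t:shear}
If $p+q=0$, then for every $\vep>0$ there is a hole system for which \eqref{eq:bounds} holds on $\ov\Omega$.
\end{theorem}
\begin{proof}
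The zero load is trivial, so we use the normalization above. Let $\delta<\vep$ be small enough for the application of (O2) below; this depends only on $\vep$. Take $\mu^0$ from Lemma \ref{l:init}. By \eqref{eq:Pi}, $|D^2\Pi[V]|\leq C\vep$ outside $D_3$ whenever $|\tilde V-\tilde V^c|\leq\vep$ on $B_2$.

Apply Proposition \ref{p:prep} with a sufficiently small tolerance. Then all the $V_{\mu_t}$ satisfy (b) and (c) of Lemma \ref{l:init}. For (c), note that $V_{\mu_t}-V_{\mu^0}$ is odd and biharmonic on $D_5$, with small Hessian there. Also $\gap D^2V_{\mu_t}\leq C\vep$ on $G'$.

Define $N$, $V$, $P$, $b$, $F$, $\psi$ and the functions \eqref{eq:barrier} as in Section \ref{s:trace}, but with $\Theta=-\Gamma*\theta^\#$ and $\tau<\delta$. Extend $\ov V$ from $Q$ as an odd function. The lift $\tilde\Theta$ is a positive Newtonian potential. In $Q$,
\[
\ov V-V_*=\Pi[V_{\mu_t}]+\tau\Theta-b-\chi w.
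\]
By \eqref{eq:super}, which holds in $Q$, the lift of this function is superharmonic. It tends to zero at infinity, so it is nonnegative. If $\eta$ is a small enough multiple of $\tau$, then $V_*$ still satisfies (b) and (c) of Lemma \ref{l:init}, and the lift of $\ov V$ is at least $\tau\tilde\Theta-|\tilde w|\geq0$ on $\ov B_2$.

Consider in $\R^6$ the obstacle which equals $\tilde\psi$ over $F$ and $0$ on $\ov B_2$. For $0\leq m\leq\tau$, put
\[
\tilde U_m=\tilde V_*-m+\tilde\Pi_m,
\]
where $\tilde\Pi_m$ is the least nonnegative superharmonic function for which $\tilde U_m$ lies above the obstacle quasi-everywhere. It is the Newtonian potential of a measure on the contact set. By minimality and \eqref{eq:Pi},
\begin{equation}\label{eq:sandwich}
\hat V_{\mu_t}-C\tau xy\leq U_m\leq\ov V\quad\text{in }Q.
\end{equation}

The lower bound replaces \eqref{eq:below}. As in the proof of Proposition \ref{p:holes}, $U_m$ is continuous, $\psi$ is affine near each contact point in $F$, and the contact set in $F$ has connected complement. By the upper bound, it contains $\supp P$ in its interior.

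On $B_3$, \eqref{eq:sandwich} and \eqref{eq:Pi} show that $|\tilde U_m-\vep v_0|\leq C\delta$ for small $\tau$, and $\tilde h_*$ is within $C\delta$ of $\vep k$ in $C^1$. By (O2) and (O1), the contact set in $\ov B_2$ is bounded by an analytic hypersurface which is $C^1$-close to the unit sphere. In the plane, it gives an analytic Jordan domain containing $\ov D_{1/4}$, on which $U_m=0$. Let $K_m$ be the union of this domain with the contact set in $F$ and its three reflections.

For $m<m'$, minimality gives $0\leq\tilde U_m-\tilde U_{m'}\leq m'-m$. The difference is harmonic outside the contact set for $m'$, and tends to $m'-m$ at infinity. It is therefore at least $(m'-m)(1-u_{m'})$, where $u_{m'}$ is the capacitary potential of that set. The complement of the set is connected, so $u_{m'}<1$ on it. Hence (O3) applies in the plane, on discs in $F$, as before. For almost every $m$, $K_m$ is a hole system and $U_m$ is its Airy function for the remote state $(1-m)xy$. Condition (E1) follows from Lemma \ref{l:pot}(d), applied to $P$ and its reflections, and from the formula for $h_c$.

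In $\Omega$, $|\Delta U_m|=|h_*|\leq C\vep$. The function $4(U_m-V_*+mxy)_{zz}$ is holomorphic in $\Omega$ and vanishes at infinity. Its modulus is at most $C\vep$ on $\pa K_m$, since $\gap D^2U_m=|h_*|$ there and $\gap D^2V_*\leq C\vep$ on $N\cup D_2$. Therefore $\gap D^2U_m\leq2+C\vep$ in $\Omega$. Dividing $U_m$ by $1-m$ completes the proof.
\end{proof}

Combining the two theorems with Proposition \ref{p:lower}, we arrive at

\begin{corollary}
Formula \eqref{eq:main} holds for all $p$ and $q$, and the infimum is not attained if $pq<0$. Moreover, for every convex symmetric function $\mathcal Y$ on $\R^2$,
\[
\inf_K\,\sup_\Omega\mathcal Y(\sigma_1,\sigma_2)=\begin{cases}\mathcal Y(p,q),&\text{if }pq\leq0,\\ \mathcal Y(p+q,0),&\text{if }pq\geq0.\end{cases}
\]
\end{corollary}
\begin{proof}
The first assertion is immediate. The supremum is at least $\mathcal Y(p,q)$ by (E3), and at least $\mathcal Y(p+q,0)$ by Proposition \ref{p:lower} and convexity. Conversely, \eqref{eq:bounds} confines $(\sigma_1,\sigma_2)$ to a small neighbourhood of a segment. Its endpoints are $(p,q)$ and $(q,p)$ if $pq\leq0$, and $(p+q,0)$ and $(0,p+q)$ if $pq\geq0$. The maximum of $\mathcal Y$ on the segment is its value at the endpoints.
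\end{proof}

\appendix
\section{The initial source for pure shear}

In this section, we prove Lemma \ref{l:init}. We construct $f=h_{(\mu^0)^\#}$ as a sum of two terms. One of them shields the origin from the load, and the other is used to make $W$ vanish.

Let $20<R\leq R'$ and $0<\kappa\leq\frac18$. With the principal branch of the power, put
\[
J(z)=\left(\frac{1+(z/R)^4}{1+(z/R')^4}\right)^{\kappa},\qquad\phi=-\frac{i\vep}{2z}J,\qquad\phi'=\frac{i\vep}{2z^2}(J-zJ').
\]
The function $J$ is holomorphic outside the four segments $-R'^4\leq z^4\leq-R^4$. Consider the set
\[
\Xi=\{\re z^4\geq0\}\cup\{r\leq R/2\}\cup\{r\geq2R'\}.
\]
With $\zeta=(z/R)^4$ and $\zeta'=(z/R')^4$, we have
\[
J-zJ'=J\Bigl(1-\frac{4\kappa\zeta}{1+\zeta}+\frac{4\kappa\zeta'}{1+\zeta'}\Bigr).
\]
On $\Xi$, the fractions $\zeta/(1+\zeta)$ and $\zeta'/(1+\zeta')$ are bounded by $2$, their imaginary parts are bounded by $|\sin4\vartheta|$, and $|\arg J|\leq C\kappa|\sin4\vartheta|$. Fix an absolute $\kappa$ so small that $|\arg(J-zJ')|\leq\frac12|\sin2\vartheta|$ on $\Xi$. Then
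\begin{equation}\label{eq:pos}
\re\phi'=|\phi'|\sin\bigl(2\vartheta-\arg(J-zJ')\bigr)>0\quad\text{on }Q\cap\Xi.
\end{equation}

Let $\chi_0(\vartheta)$ and $\chi_1$ be smooth with values in $[0,1]$. We take $\chi_0$ symmetric under the reflections in the axes; in $Q$, it equals $1$ for $|\vartheta-\frac\pi4|\leq\frac\pi8$ and $0$ for $|\vartheta-\frac\pi4|\geq\frac\pi6$. We take $\chi_1=0$ on $[0,\frac13]$ and $\chi_1=1$ on $[\frac12,\infty)$. The function $\chi=\chi_0(\vartheta)\chi_1(r/R)\chi_1(R'/r)$ equals $1$ outside $\Xi$. Define the smooth odd functions
\[
f_1=(1-\chi)\Bigl(\re\phi'-\frac{\vep xy}{r^4}\Bigr),\qquad f_2=\vep\,\chi_0(\vartheta)\sin2\vartheta\;\omega\Bigl(\vep\log\frac rR\Bigr),
\]
where $0\leq\omega\in C_c^\infty(0,1)$. Uniformly in $R$ and $R'$,
\begin{equation}\label{eq:f1}
|f_1|+r|\nabla f_1|\leq C\vep R^{-2}\min\bigl((r/R)^2,(R/r)^{3/2}\bigr).
\end{equation}
For an odd function $g$, let
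\[
\beta_g(\rho)=\frac1{2\pi}\int_{r>2\rho}g\,\frac{\sin2\vartheta}{r^2}\,dx\,dy.
\]
The number $\beta_{f_2}(0)$ does not depend on $\vep$ or $R$, and we normalize $\omega$ so that it equals $1$. Put $f=f_1+sf_2$, where $s$ is determined by $\beta_f(0)=1-\vep/8$. By \eqref{eq:f1}, $\frac12\leq s\leq1$ for large $R$, and $-C\vep\leq\beta_f\leq1+C\vep$. Let
\[
G=\{R/4<r<4R'+Re^{1/\vep},\ |\vartheta-\tfrac\pi4|<\tfrac\pi5\},\qquad\mu^0=(\Delta f)\,1_Q.
\]

The function $\mu^0$ belongs to $C_c^\infty(G)$. Near $\pa G$, $f=\re\phi_1'$ with $\phi_1=\phi+i\vep/2z$ single-valued. By Green's formula, the integrals of $\mu^0$ and $z\mu^0$ are multiples of $\oint_{\pa G}\phi_1''\,dz$ and $\oint_{\pa G}z\phi_1''\,dz$, which vanish. Hence $\mu^0\in\mM(G)$. By Liouville's theorem, $h_{(\mu^0)^\#}=f$, and in particular $\mu^0\neq0$. On $\ov G$, \eqref{eq:pos} gives
\[
\Delta V_{\mu^0}=h_c+f=(1-\chi)\re\phi'+\chi\,\vep xy/r^4+sf_2>0.
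\]

We have $X_{(\mu^0)^\#}=\frac12fI+\text{p.v.}\,D^2\Gamma*f$ and $|f|+r|\nabla f|\leq C\vep$. In the singular integral at $z$, the region $|\zeta|\leq2|z|$ contributes $O(\vep)$. In the remaining region, replacing $D^2\Gamma(z-\zeta)$ by $D^2\Gamma(\zeta)$ costs $O(\vep)$. Since $f$ is odd, we get
\[
D^2(V_{\mu^0}-w_c)=\bigl(1-\beta_f(|z|)\bigr)D^2(xy)+O(\vep),
\]
with no error at $z=0$. As $D^2w_c=O(\vep)$, this proves (b). The function $V_{\mu^0}-V^c$ is odd and biharmonic in $D_{R/4}$, and its Hessian is bounded and vanishes at the origin. It therefore tends to zero in $C^\infty(D_5)$ as $R\to\infty$, uniformly in $R'$. This proves (c) for large $R$.

Finally, we choose $R'$. At infinity, $f=\vep(J(\infty)-1)xy/r^4+O(r^{-6})$, where $J(\infty)=(R'/R)^{4\kappa}$. By symmetry and Green's formula,
\[
4W(\mu^0)=\int_\C\hat V_{\mu^0}\Delta f=-\pi\vep\bigl(J(\infty)-1\bigr)+\int f^2+\int h_cf+\int\Pi[V_{\mu^0}]\,\Delta(\chi_2f),
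\]
where $\chi_2\in C_c^\infty(D_4)$ equals $1$ on $D_3$. The last two terms are bounded independently of $R$ and $R'$. For $R'=R$, we have $J=1$ and $\int f^2\geq c(\vep)R^2$, so $W(\mu^0)>0$ if $R$ is large. Fix such an $R$. As $R'\to\infty$, $\int f^2$ remains bounded by \eqref{eq:f1}, and so $W(\mu^0)\to-\infty$. Since $W(\mu^0)$ depends continuously on $R'$, it vanishes for some $R'$. This completes the proof of (a).

\end{document}
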